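# No small triangles implies lattice: a proof by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smillie and Weiss proved that a flat surface is a lattice surface if and only if the areas of its triangles are bounded below, and that each lower bound is met by only finitely many surfaces up to affine equivalence. We give a short elementary proof of both statements. The main step is a double count: if the slopes $0,\infty,1,t$ are periodic, then the intersection numbers of their cylinders determine $t$. The proof uses no moduli of cylinders, Dehn twists or Perron–Frobenius theory.

## 1. Introduction

A *flat surface* is a closed connected oriented surface $M$ with a finite set $\Sigma\neq\emptyset$ and an atlas on $M\setminus\Sigma$ with transition maps $z\mapsto\pm z+w$. The points of $\Sigma$ are cone points whose angles are positive multiples of $\pi$; the angle $2\pi$ is allowed. All surfaces have area 1 and are taken up to isomorphism.

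The group $G=\mathrm{PSL}_2(\mathbb R)$ acts on flat surfaces, and its orbits are the affine equivalence classes. The stabilizer $\Gamma_M$ of $M$ is its *Veech group*. We call $M$ a *lattice surface* if $\Gamma_M\backslash\mathbb H$ has finite area. Translation surfaces are included: regarding one as a flat surface changes neither its triangles nor its affine maps, and replaces its Veech group by the image in $G$.

A *saddle connection* is a straight segment that meets $\Sigma$ exactly at its endpoints. A *triangle* in $M$ is a Euclidean triangle whose sides are saddle connections and whose interior is embedded in $M\setminus\Sigma$. Let $\mathrm{NST}(\alpha)$ be the $G$-invariant set of flat surfaces, of all genera, whose triangles all have area at least $\alpha$. Allowing points of $\Sigma$ on the sides of a triangle gives the same set, by subdivision.

**Theorem A** (Smillie–Weiss [SW, Theorem 1.1]). *A flat surface is a lattice surface if and only if it lies in $\mathrm{NST}(\alpha)$ for some $\alpha>0$.*

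The same argument proves their finiteness theorem [SW, Theorem 1.2], with a new bound.

**Theorem B.** *Let $\alpha>0$, and let $N\ge\max(2,\frac1{2\alpha})$ be an integer. Then $\mathrm{NST}(\alpha)$ contains at most $N^{150N^4}$ affine equivalence classes. The areas of $\Gamma_M\backslash\mathbb H$, summed over these classes, total at most $4N^2\cdot N^{150N^4}$.*

### Previous work

Vorobets [Vo] proved that lattice surfaces have no small triangles and asked about the converse. He also showed that, in the absence of small triangles, each saddle connection direction decomposes the surface into cylinders with commensurable moduli.

Smillie and Weiss sketched a first proof of the converse in [SW0]. Their proof in [SW] is the simplest complete one I know. Starting from the cylinder decompositions, it has four steps:

1. Show that the moduli of parallel cylinders have rational ratios of bounded height.
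2. Pass from triangles to "virtual triangles", and bound the number of rectangles cut out by two cylinder decompositions.
3. Recover the surface from its gluing and Dehn twist data, using the Thurston–Veech construction and the Perron–Frobenius theorem.
4. Bound the covolume by retracting $\mathbb H$ onto an invariant tree, the spine.

Nguyen [Ng] gives an alternative to step 4, bounding the covolume by $\pi$ times the number of orbits of triangles. For translation surfaces, the hard direction also follows from the proof of Lemma 2 in Gottlieb Fenves [GF], which finds cylinders of small area on any non-lattice surface. That deduction is short, but it rests on Wright's cylinder deformation theorem [Wr] and the Eskin–Mirzakhani–Mohammadi theorem [EMM].

### What is new

We determine a surface by the *slopes* of the edges of a triangulation, and we determine those slopes by a double count (Lemma 2). This removes steps 1 and 3 and the passage to virtual triangles. Step 4 becomes a computation with one $2\times2$ matrix, as in the classical reduction theory of $\mathrm{SL}_2(\mathbb Z)$. We never construct a parabolic element of $\Gamma_M$, pass to a double cover, or use the topology of strata.

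The bounds in Theorem B are exponential in a power of $1/\alpha$. Those obtained from [SW, Theorem 1.4 and Propositions 7.2, 7.3] are doubly exponential in $1/\alpha$. In terms of the least area of a virtual triangle, the bounds of [SW] remain better.

Lemma 1 and the easy direction of Theorem A are known, and are reproved here so that the argument is complete.

### Background used

We use only the following basic facts about flat surfaces (see [MT]):

- There are finitely many saddle connections in a given direction, and finitely many of bounded length.
- A closed trajectory lies in a maximal open cylinder, whose two boundary circles are unions of saddle connections.
- $\Gamma_M$ is discrete.

The easy direction also uses the decomposition of a finite-area hyperbolic orbifold into a compact part and cusps [Ka, Chapter 4].

All cylinders below are maximal. A cylinder $A$ has height $h_A$ and circumference $c_A$, and its *core* is the closed trajectory at height $h_A/2$. A direction is *periodic* if the closures of the cylinders in that direction cover $M$.

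Fix $\alpha$ and $N$ as in Theorem B, and put $K=N^N$.

## 2. Cylinders

The following lemma is essentially due to Vorobets [Vo]; compare [SW, §3]. The argument that an immersed triangle is embedded also appears in [Ng, §2].

**Lemma 1.** *Let $\sigma$ be a saddle connection on $M\in\mathrm{NST}(\alpha)$. Its direction is periodic, with at most $N$ cylinders, and the height $h$ of each satisfies $1/K\le h|\sigma|\le K$.*

*Proof.* Let $P$ be a closed convex plane region. Call a continuous map $\varphi:P\to M$ an *immersion* if it sends the interior of $P$ into $M\setminus\Sigma$ and has the form $z\mapsto\pm z+w$ in charts there. Immersions have the following property.

> $(*)$ If $\varphi(p)=\varphi(p+v)$ for two distinct interior points $p$ and $p+v$, then $\varphi(z)=\varphi(z+v)$ whenever $z,z+v\in P$.

Indeed, near $p$ we have $\varphi=\varphi\circ\psi$, where $\psi$ is either the translation by $v$ or the half-turn exchanging $p$ and $p+v$. This identity continues to the convex set $P\cap\psi^{-1}P$. The half-turn is impossible, since $\varphi$ is injective near its centre $p+v/2$.

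*Periodicity.* Rotate so that $\sigma$ is horizontal, and put $\ell=|\sigma|$. On either chosen side of $\sigma$, immerse a rectangle $[0,\ell]\times[0,\varepsilon]$ with base $\sigma$. Take $\varepsilon<2\alpha/\ell$ so small that only the two lower corners map to $\Sigma$. Extend the rectangle to the left and right. The only possible obstacle is a point of $\Sigma$ at a height in $(0,\varepsilon)$.

The first such point on either end would span with $\sigma$ an immersed triangle $\Delta$ of area less than $\alpha$, meeting $\Sigma$ only at its vertices. We claim that its interior is embedded. Otherwise, let $v$ be as in $(*)$. In barycentric coordinates $v=(v_1,v_2,v_3)$, with $\sum v_i=0$ and $|v_i|<1$. After replacing $v$ by $-v$ if necessary, exactly one $v_i$ is negative. Adding $v$ to the $i$th vertex then gives a non-vertex point of $\Delta$. By $(*)$ this point maps to $\Sigma$, which is impossible. So $\Delta$ is a triangle in $M$, contradicting $M\in\mathrm{NST}(\alpha)$.

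Hence the whole strip $\mathbb R\times[0,\varepsilon]$ immerses. Since $M$ has finite area, $(*)$ applies with some nonzero $v=(x,y)$, where $0\le y<\varepsilon$. Then $\varphi(v)=\varphi(0)\in\Sigma$, which forces $y=0$. The horizontal trajectories inside the strip are therefore closed.

Thus every horizontal saddle connection has a cylinder on each side. There are finitely many horizontal cylinders, and the union of their closures is open and closed in the connected set $M\setminus\Sigma$. So the direction is periodic.

*Bounds.* Let $\tau$ be a saddle connection in the boundary of a cylinder $A$. Then $A$ contains a triangle with base $\tau$ and apex on the opposite boundary. Hence
$$\frac1N\le h_A|\tau|\le h_Ac_A\le 1. \tag{1}$$
So there are at most $N$ cylinders, and the heights of two cylinders adjacent along a saddle connection differ by a factor of at most $N$. Every cylinder can be reached in at most $N-1$ such steps from one bordering $\sigma$. Applying (1) with $\tau=\sigma$ finishes the proof. ∎

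## 3. Intersection numbers determine slopes

For cylinders $A$ and $B$, let $n(A,B)$ be the number of points where their cores cross. It is zero if they are parallel.

Let $\mathcal C$ be the set of cylinders in a periodic direction, and let $B$ be a cylinder at angle $\theta$ to that direction. Then
$$\sum_{A\in\mathcal C}h_A\,n(A,B)=c_B\,|\sin\theta|. \tag{2}$$
Both sides vanish if $\sin\theta=0$. Otherwise the core of $B$ crosses each $A$ exactly $n(A,B)$ times, and each crossing has length $h_A/|\sin\theta|$.

Suppose that the slopes $0,\infty,1,t$ are periodic on $M$, where $t\in\mathbb R$. Let $\mathcal C_1,\dots,\mathcal C_4$ be the corresponding sets of cylinders, each numbered in some order. Their *pattern* consists of the four integers $|\mathcal C_i|$ and all the integers $n(A,B)$.

**Lemma 2.** *The pattern determines $t$.*

*Proof.* Let $(M',t')$ have the same pattern as $(M,t)$. Use the same labels for corresponding cylinders, and primes for measurements on $M'$. Let $s_{ij}$ be the absolute value of the sine of the angle between the $i$th and $j$th directions. Consider the sum
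$$\sum_{A\in\mathcal C_i}\ \sum_{B\in\mathcal C_j}h_A\;n(A,B)\;h'_B ,$$
which takes one height from each surface. We can sum first over $B$, using (2) on $M'$, or first over $A$, using (2) on $M$. Comparing the results gives
$$p_i\,s'_{ij}=q_j\,s_{ij},\qquad\text{where}\quad p_i=\sum_{A\in\mathcal C_i}h_Ac'_A>0,\quad q_j=\sum_{B\in\mathcal C_j}c_Bh'_B>0 .$$

For distinct $i,j\le3$ we have $s'_{ij}=s_{ij}\ne0$, so $p_i=q_j$. Hence $p_1=q_3=p_2=q_1=p_3$.

Taking $j=4$ now shows that $(s'_{14},s'_{24},s'_{34})$ is proportional to
$$(s_{14},s_{24},s_{34})=\frac1{\sqrt{1+t^2}}\Big(|t|,\ 1,\ \frac{|t-1|}{\sqrt2}\Big).$$
Therefore $|t'|=|t|$ and $|t'-1|=|t-1|$, so $t'=t$. ∎

Identity (2) is familiar from the Thurston–Veech construction, where it is used for two directions on one surface. A related constraint on periodic slopes is due to Calta and Smillie [CS]: once $0,1,\infty$ are periodic, all other periodic slopes lie in a number field.

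## 4. Finitely many normalized surfaces

Call a surface *normalized* if it contains a triangle with vertices $(0,0)$, $(r,0)$, $(r,r)$ for some $r>0$. Let $\mathcal F$ be the set of normalized surfaces in $\mathrm{NST}(\alpha)$.

**Lemma 3.** *The set $\mathcal F$ is finite. In fact $|\mathcal F|\le N^{150N^4}$.*

*Proof.* Let $M\in\mathcal F$ and put $L=3K^2$. The normalizing triangle has area $r^2/2$, so $1/N\le r^2\le2$. Its sides have slopes $0,\infty,1$ and lengths at most $2\le L$.

*There is a triangulation with edges of length at most $L$.* By Lemma 1, each horizontal cylinder has $h\le K/r\le K^2$ and $c\le1/h\le Kr\le K^2$. Cut it along a saddle connection that crosses it with horizontal displacement in $[0,c)$. This gives a parallelogram of diameter at most $2c+h\le L$. Triangulate the parallelogram, using all the points of $\Sigma$ on its boundary as vertices. Altogether we get at most $1/\alpha\le2N$ triangles.

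*The slopes of the edges lie in a finite set $S$ depending only on $N$.* Let an edge have slope $t\neq\infty$. Each of $0,\infty,1,t$ is the slope of a saddle connection of length at most $L$. By Lemma 1, each is periodic with at most $N$ cylinders, and all these cylinders have $h\ge1/(KL)$ and $c\le1/h\le KL$. By (2),
$$n(A,B)\le c_B/h_A\le(KL)^2 .$$
So there are finitely many possible patterns, and by Lemma 2 finitely many possible $t$.

*The gluing of the triangles and the slopes of the edges determine $M$.* Suppose two triangulated surfaces share these data. Corresponding triangles have parallel sides, so they differ by a map $z\mapsto\lambda z+w$ with $\lambda$ real. Triangles sharing an edge have the same $|\lambda|$, so $|\lambda|$ is constant. Both surfaces have area 1, so $|\lambda|=1$, and these maps form an isomorphism.

There are finitely many ways to glue at most $2N$ triangles and assign slopes in $S$ to the edges. Hence $\mathcal F$ is finite.

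*The explicit bound.* A pattern is given by four integers in $[1,N]$ and at most $6N^2$ intersection numbers, each taking at most $9K^6+1\le K^8$ values. So $|S|\le1+N^4K^{48N^2}\le N^{49N^3}$. There are at most $2N(6N)^{3N}\le N^{2N^4}$ gluings, each with at most $3N$ edges. Thus $|\mathcal F|\le N^{2N^4}|S|^{3N}\le N^{150N^4}$. ∎

## 5. Proof of Theorems A and B

### No small triangles implies lattice

Let $\mathfrak S\subset G$ be the Siegel set consisting of the elements
$$k\begin{pmatrix}a&au\\0&1/a\end{pmatrix},\qquad k\text{ a rotation},\quad 0<a\le2\sqrt N,\quad 0\le u\le N .$$
We claim that
$$\mathrm{NST}(\alpha)=\mathfrak S\cdot\mathcal F. \tag{3}$$

The inclusion $\supset$ holds by $G$-invariance. For the other, let $M\in\mathrm{NST}(\alpha)$ and grow a disc about a point of $\Sigma$. An embedded cone of radius $\rho$ has area at least $\pi\rho^2/2$. So before radius 1 the disc touches itself or another point of $\Sigma$. This gives a saddle connection of length $\ell\le2$. Rotate $M$ to make it horizontal.

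By Lemma 1 it borders a cylinder, of height $h$ and circumference $c$. This cylinder contains a triangle with vertices $(0,0)$, $(\ell,0)$, $(\ell+x,h)$, where $0\le x<c$. Put
$$r=\sqrt{\ell h},\qquad a=\ell/r,\qquad u=x/\ell,\qquad b=\begin{pmatrix}a&au\\0&1/a\end{pmatrix}.$$
Then $b$ sends $(r,0)$ to $(\ell,0)$ and $(r,r)$ to $(\ell+x,h)$. Hence $b^{-1}M\in\mathcal F$. By (1),
$$a^2=\frac{\ell^2}{\ell h}\le4N,\qquad u\le\frac{ch}{\ell h}\le N .$$
This proves (3). In particular every affine class in $\mathrm{NST}(\alpha)$ meets $\mathcal F$, so there are at most $|\mathcal F|$ classes.

The map $g\mapsto g^{-1}\cdot i$ sends $G$ onto $\mathbb H$. It sends the element of $\mathfrak S$ displayed above to $-u+i/a^2$. So it sends $\mathfrak S$ onto
$$R=\{x+iy:\ -N\le x\le0,\ \ y\ge1/(4N)\},$$
which has hyperbolic area $4N^2$.

Let $g_1M,\dots,g_mM$ be the elements of $\mathcal F$ in the orbit of $M$. For any $g\in G$, (3) gives $gM=fg_jM$ for some $f\in\mathfrak S$ and some $j$. Then $g^{-1}\in\Gamma_M\,g_j^{-1}f^{-1}$. Therefore
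$$\mathbb H=\Gamma_M\cdot\bigcup_{j=1}^m g_j^{-1}R,\qquad\text{so}\qquad \operatorname{area}(\Gamma_M\backslash\mathbb H)\le4N^2m .$$
Thus $M$ is a lattice surface. Summing over the affine classes gives total area at most $4N^2|\mathcal F|$. Together with Lemma 3, this proves Theorem B.

### Lattice implies no small triangles

This direction is due to Vorobets, and we follow the argument of [SW, §8]. Suppose $\Gamma_M$ is a lattice. The length of the shortest saddle connection of $gM$ is a positive, continuous, $\Gamma_M$-invariant function of $g^{-1}\cdot i\in\mathbb H$.

The quotient $\Gamma_M\backslash\mathbb H$ is the union of a compact set and finitely many disjoint horoball quotients. No horoball contains a complete geodesic, so every complete geodesic meets the compact set. Hence there is $\delta>0$ such that our function is at least $\delta$ somewhere on every complete geodesic.

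Let $v,w$ be the vectors of two non-parallel saddle connections. Choose $g\in G$ making them horizontal and vertical, of the same length $\rho=|v\wedge w|^{1/2}$. For every $t\in\mathbb R$, one of the two has length at most $\rho$ on $\operatorname{diag}(e^t,e^{-t})\,gM$. These surfaces trace out a complete geodesic, so $\rho\ge\delta$. Thus $|v\wedge w|\ge\delta^2$, and $M\in\mathrm{NST}(\delta^2/2)$. This completes the proof of Theorem A. ∎

## 6. The other characterizations

Smillie and Weiss deduce a longer list of equivalent conditions [SW, Theorem 1.3]. The steps we have removed are not needed for that list either. In their numbering, Theorem A is (i)⇔(vi). Conditions (ii)–(v) then follow from the implications they quote from Vorobets, and (x) is Smillie's closed orbit theorem, which they also quote. We neither use nor reprove those quoted results. The remaining conditions are:

- (vii) The numbers $v\wedge w$, for saddle connection vectors $v,w$, form a discrete set.
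- (viii) For each $T$, the pairs of saddle connections with $|v\wedge w|<T$ form finitely many orbits under affine automorphisms.
- (ix) The nonzero numbers $|v\wedge w|$ are bounded away from zero.
- (xi) Some compact subset of the stratum meets the geodesic orbit of every $gM$.

The last argument of §5 gives (i)⇒(xi)⇒(ix), and (viii)⇒(vii)⇒(ix)⇒(vi) is immediate.

For (vi)⇒(viii), take a pair with $|v\wedge w|<T$. Choose $g$ making the first saddle connection horizontal of length 1, and the second either horizontal or vertical. By Lemma 1, both then have length at most $\max(K,T)$. The proof of (3), with $\ell=1$, gives $b^{-1}gM\in\mathcal F$ with $1\le a^2\le N$ and $0\le u\le N$. So the pair is carried affinely to a pair of saddle connections of bounded length on a surface in $\mathcal F$. There are finitely many such pairs, and two pairs on $M$ with the same image differ by an affine automorphism of $M$.
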